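\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{,}{,}
\let\hat\widehat
\newcommand{\X}{{\mathcal X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Accuracy of the Exponential Mechanism}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
The {\em exponential mechanism} protects a confidential sample $X$ by publishing
a random database $Z$ in its place. Wasserman and Zhou bounded the error of $Z$
in terms of a small ball probability, and deduced rates of convergence for
distribution functions and for densities. We give short, self-contained proofs
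of these results. The idea is to compare $Z$ with a fresh sample of the same
size. A single identity bounds an exponential moment of the difference between
their errors. Markov's inequality then gives the small ball theorem, with its
original constants. Jensen's inequality gives the rates, now in expectation, and
with no Gaussian approximation or Gaussian small ball estimate.
\end{quote}

\section{Introduction}

A database released under a privacy constraint is useful to a statistician only
if it still resembles the population from which the confidential data came. This
paper is about proving that it does, when the constraint is differential privacy
\citep{DMNS06} and the release is made by the exponential mechanism of
\cite{MT07}.

\cite{BLR08} used this mechanism to release synthetic data, and analyzed it by
showing that some small database approximates the input well. \cite{WZ10},
henceforth WZ, studied the distance from the released data to the population.
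Their main result, Theorem 5.3, bounds the tail of this distance by a formula
involving a small ball probability. Their Theorems 5.4 and 6.2 turn the formula
into rates of convergence. The proof of the formula follows the standard pattern
\citep{MT07,DR14}: one bounds the weight of the bad outputs from above, bounds
the normalizing constant from below, and divides. Most of the effort comes
afterwards, in estimating the small ball probability. We know of no later proof
of these three theorems.

Our aim is to obtain all three from one inequality, whose proof is a single
display. The normalizing constant is never estimated. For the formula itself,
the gain is a shorter argument from the same hypotheses. For the rates the gain
is larger, since every approximation theorem in the original proofs disappears.

Several ideas are borrowed. The exponential mechanism is a Gibbs distribution,
and its connection with PAC-Bayesian theory is well known \citep{Mir12,DR18}. In
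particular, our bound \eqref{eq::mean} can also be read off from the Gibbs
variational formula, as used by \cite{Zhang06} and \cite{Catoni07}. Recording a
tail bound and a risk bound together as one exponential moment is the method of
exponential stochastic inequalities; see \cite{GPM23}. Up to its constant, Lemma
\ref{lemma::ks} follows from the multivariate inequality of \cite{Kiefer61}.
Quoting that inequality would only move the work elsewhere, so we prove the
lemma directly. The proof combines symmetrization and L\'evy's reflection
argument \citep[see][]{LT91} with the device of applying a maximal inequality
one coordinate at a time \citep{Wichura69}. What we contribute is the resulting
route to the theorems of WZ. Their results on histograms and perturbation
concern other mechanisms and are not treated here.

Section \ref{sec::diffpriv} fixes notation. Section \ref{sec::exponential}
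states the main theorem and treats the Kolmogorov-Smirnov (KS) distance, and
Section \ref{sec::density} treats densities. Some questions are raised in
Section \ref{sec::conclusion}. The proofs are collected in Section
\ref{sec::proofs}.

\subsection{Summary of Results}

The table lists what each proof requires. Everything in the last column that
goes beyond the inequalities of Markov, Jensen and Cauchy-Schwarz and Parseval's
identity is proved below.

\begin{center}
\small
\begin{tabular}{|p{3.1cm}||p{6.6cm}|p{4.9cm}|}\hline
Result & Proof in WZ & Proof here\\ \hline
Small ball bound (WZ, Theorem 5.3) &
Separate estimates of two integrals, and a change of measure &
One identity (Lemma \ref{lemma::compare}) and Markov's inequality\\ \hline
KS rate \newline (WZ, Theorem 5.4) &
The above, the Vapnik-Chervonenkis inequality, the Cs\"org\H{o}-R\'ev\'esz
strong approximation, and a small ball theorem for the Brownian sheet &
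The same identity, Jensen's inequality, symmetrization and reflection\\ \hline
$L_2$ rate \newline (WZ, Theorem 6.2) &
The small ball bound, Bentkus's multivariate Berry-Esseen theorem, a $\chi^2$
tail bound, and an eigenvalue calculation for the cosine basis &
The same identity, Jensen's inequality, and bias plus variance\\ \hline
\end{tabular}
\end{center}

The conclusions are also a little stronger. The risk bounds hold for every
sample size, and the $L_2$ rate holds for smoothness $\gamma>1/2$ instead of
$\gamma>1$. In one dimension, a smaller released database improves the KS rate
from $n^{-1/3}$ to $n^{-1/2}$.

\section{Differential Privacy}
\label{sec::diffpriv}

Throughout, $\X=[0,1]^r$, and $X=(X_1,\ldots,X_n)$ consists of independent draws
from a distribution $P$ on $\X$ with distribution function $F$ and bounded
density $p$. Put
$$
M=\sup_t p(t)\geq 1,\qquad B=\log M .
$$
We write $\hat F_u$ for the empirical distribution function of a database $u$.
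Two databases are {\em neighbors} if they differ in exactly one entry. The
released database is $Z\in\X^k$, where $k$ may depend on $n$.

\begin{definition}
Let $\alpha>0$. The release is $\alpha$-differentially private if
$\PP(Z\in A|X=x)\leq e^\alpha\, \PP(Z\in A|X=x')$ for all measurable $A$ and all
neighbors $x,x'$.
\end{definition}

Given a measurable score $\xi:\X^n\times\X^k\to[0,\infty)$ and a number
$\lambda>0$, the exponential mechanism draws $Z$ from the conditional density
\begin{equation}\label{eq::h}
h(z|x)=\frac{e^{-\lambda\xi(x,z)}}{\int_{\X^k}e^{-\lambda\xi(x,u)}\,du}.
\end{equation}
The sensitivity $\Delta$ is the supremum of $|\xi(x,z)-\xi(x',z)|$ over all $z$
and all neighbors $x,x'$. We assume $0<\Delta<\infty$. The standard choice
$\lambda=\alpha/(2\Delta)$ makes the release $\alpha$-differentially private
\citep{MT07}. This fact motivates the choice but plays no part in our proofs. In
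asymptotic statements, $P$ and $\alpha$ are fixed.

\section{Exponential Mechanism}
\label{sec::exponential}

Let $L(z)$ denote the error of an output $z$ and $D(x)$ the error of an input
$x$. All we ask is that $L$ and $D$ be measurable, take values in $[0,\infty)$,
and satisfy
\begin{equation}\label{eq::triangle}
|\xi(x,z)-L(z)|\leq D(x)\qquad\text{for all }x,z.
\end{equation}
The main example comes from a distance $\rho$ between distribution functions.
If
\begin{equation}\label{eq::rho}
\xi(x,z)=\rho(\hat F_x,\hat F_z),\qquad L(z)=\rho(F,\hat F_z),\qquad
D(x)=\rho(F,\hat F_x),
\end{equation}
then \eqref{eq::triangle} is the triangle inequality.

\begin{lemma}\label{lemma::compare}
Let $Z$ be drawn from \eqref{eq::h} and assume \eqref{eq::triangle}. Let
$Y\in\X^k$ be independent of $(X,Z)$ and have a density $q\leq K$. Then
\begin{equation}\label{eq::moment}
\E\exp\bigl\{\lambda\bigl(L(Z)-L(Y)-2D(X)\bigr)\bigr\}\leq K,
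\end{equation}
and consequently
\begin{equation}\label{eq::mean}
\E L(Z)\leq \E L(Y)+2\,\E D(X)+\frac{\log K}{\lambda}.
\end{equation}
\end{lemma}

The natural choice is a fresh sample $Y\sim P^k$, for which we may take $K=M^k$.
The first two terms in \eqref{eq::mean} are then ordinary sampling errors, and
privacy enters only through the last term, $Bk/\lambda$. With this choice,
\eqref{eq::moment} gives the main theorem.

\begin{theorem}[WZ, Theorem 5.3]\label{thm::main}
Let $Z$ be drawn from \eqref{eq::h} with the score \eqref{eq::rho} and
$\lambda=\alpha/(2\Delta)$. Define the small ball probability
$R(k,\epsilon)=P^k\{y:\rho(F,\hat F_y)\leq\epsilon\}$. For all $n$, $k$ and
$\epsilon>0$,
\begin{equation}\label{eq::main}
\PP\bigl(\rho(F,\hat F_Z)>\epsilon\bigr)\leq
\frac{M^k\exp\left(-\frac{3\alpha\epsilon}{16\Delta}\right)}{R(k,\epsilon/2)}
+\PP\Bigl(\rho(F,\hat F_X)>\frac{\epsilon}{16}\Bigr),
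\end{equation}
where the right side is read as $+\infty$ if $R(k,\epsilon/2)=0$.
\end{theorem}

WZ state this for a sequence $\epsilon=\epsilon_n\to0$ along which the last term
is assumed to be $O(n^{-c})$ for some $c>1$. Substituting that assumption into
\eqref{eq::main} gives exactly their conclusion.

\subsection{The KS Distance}

In this subsection $\rho(F,G)=\sup_t|F(t)-G(t)|$, and $Z$ is drawn as in Theorem
\ref{thm::main}. To use \eqref{eq::mean} we need only the mean error of an
ordinary sample.

\begin{lemma}\label{lemma::ks}
If $U\sim P^N$, then $\E\rho(F,\hat F_U)\leq 2^{r+1}/\sqrt N$.
\end{lemma}

\begin{theorem}\label{thm::ks}
(1) For all $r$, $n$ and $k$,
$$
\E\rho(F,\hat F_Z)\leq\frac{2^{r+1}}{\sqrt k}+\frac{2^{r+2}}{\sqrt n}
+\frac{2Bk}{\alpha n}.
$$
In particular, if $B>0$ and $k\asymp(3\alpha n/B)^{2/3}$, then
$\rho(F,\hat F_Z)=O_P(\epsilon_n)$ with $\epsilon_n=2(B/(3\alpha n))^{1/3}$.\\
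(2) If $r=1$, then also
$$
\E\rho(F,\hat F_Z)\leq\frac1k+\frac{8}{\sqrt n}+\frac{2(B+1)k}{\alpha n},
$$
which is $O(n^{-1/2})$ when $k\asymp\sqrt n$.
\end{theorem}

Part (1) contains Theorem 5.4 of WZ. Lemma \ref{lemma::ks} explains why no small
ball theory is needed for it: by Markov's inequality, $R(k,\epsilon/2)\geq1/2$
once $\epsilon\geq2^{r+3}/\sqrt k$, and this radius is already of order
$\epsilon_n$.

Part (2) is a by-product. WZ asked whether their rate $n^{-1/3}$ could be
improved. In one dimension it can, with the same score and a smaller $k$.

\section{Orthogonal Series Density Estimation}
\label{sec::density}

Let $r=1$ and let $1,\psi_1,\psi_2,\ldots$ be an orthonormal basis of $L_2(0,1)$
with $|\psi_j|\leq c_0$ for all $j$. Suppose that
$$
p=1+\sum_{j\geq1}\beta_j\psi_j,\qquad
\sum_{j\geq1}j^{2\gamma}\beta_j^2\leq C^2,\qquad \gamma>1/2.
$$
Such a density is bounded, since
$M\leq1+c_0C(\sum_j j^{-2\gamma})^{1/2}$ by the Cauchy-Schwarz inequality. For a
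database $u$ of any size $N$, define
$$
\hat p_u=1+\sum_{j=1}^{m_N}\Bigl(\frac1N\sum_{i=1}^N\psi_j(u_i)\Bigr)\psi_j,
\qquad m_N=\lfloor N^{1/(2\gamma+1)}\rfloor .
$$
The score is now $\xi(x,z)=\norm{\hat p_x-\hat p_z}_2$. Write
$s=\gamma/(2\gamma+1)$ and $\kappa=(c_0^2+C^2)^{1/2}$.

\begin{theorem}\label{thm::density}
Let $Z$ be drawn from \eqref{eq::h} with this score. For all $n$, $k$ and
$\lambda>0$,
\begin{equation}\label{eq::density}
\E\norm{p-\hat p_Z}_2\leq\kappa k^{-s}+2\kappa n^{-s}+\frac{Bk}{\lambda}.
\end{equation}
Let $k\asymp\sqrt n$. Suppose that either (a) $\lambda\geq\alpha/(2\Delta)$, or
(b) $\gamma\geq1$ and $\lambda\geq cn/m_n$ for a constant $c>0$. Then
$$
\norm{p-\hat p_Z}_2^2=O_P\bigl(n^{-\gamma/(2\gamma+1)}\bigr).
$$
\end{theorem}

This contains Theorem 6.2 of WZ, which assumes $\gamma>1$. We give two cases
because their description of the mechanism displays two weights, with
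$\lambda=\alpha/\Delta$ and $\lambda=\alpha n/(2c_0^2m_n)$. Both are covered, as
is the standard choice.

\section{Conclusion}
\label{sec::conclusion}

The output of the exponential mechanism can be compared directly with a genuine
sample of the same size. Its risk exceeds the risk of that sample by at most
twice the risk of the input plus $2\Delta Bk/\alpha$. Thus a rate for the
released data follows from a sensitivity bound and a risk bound for ordinary
samples. We have proved upper bounds only, and two questions remain unanswered
here.
\begin{enumerate}
\item For $r\geq2$, can some choice of $k$ give the KS rate $n^{-1/2}$, with no
logarithmic factor, uniformly over densities bounded by a given constant?
\item For the score in Section \ref{sec::density}, does a better choice of $k$
and of the comparison database $Y$ give the minimax rate
$n^{-2\gamma/(2\gamma+1)}$?
\end{enumerate}

\section{Proofs}
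\label{sec::proofs}

\subsection{Proof of Lemma \ref{lemma::compare}}

By \eqref{eq::triangle}, $L(z)-L(y)-2D(x)\leq\xi(x,z)-\xi(x,y)$. So, given
$X=x$, the expectation in \eqref{eq::moment} is at most
$$
\iint e^{\lambda(\xi(x,z)-\xi(x,y))}\,h(z|x)\,q(y)\,dz\,dy
=\iint h(y|x)\,q(y)\,dz\,dy\leq K .
$$
The equality is the definition \eqref{eq::h}. The inequality holds because
$q\leq K$, $h(\cdot|x)$ is a density, and $\X^k$ has volume one. This proves
\eqref{eq::moment}. Jensen's inequality gives \eqref{eq::mean} whenever its
right side is finite, and otherwise there is nothing to prove. \qed

\subsection{Proof of Theorem \ref{thm::main}}

Take $Y\sim P^k$ and $K=M^k$. The events
$A=\{L(Z)>\epsilon,\ D(X)\leq\epsilon/16\}$ and $\{L(Y)\leq\epsilon/2\}$ are
independent, and together they force $L(Z)-L(Y)-2D(X)>3\epsilon/8$. By
\eqref{eq::moment} and Markov's inequality,
$$
\PP(A)\,R(k,\epsilon/2)\leq M^ke^{-3\lambda\epsilon/8}.
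$$
Now put $\lambda=\alpha/(2\Delta)$ and use
$\PP(L(Z)>\epsilon)\leq\PP(A)+\PP(D(X)>\epsilon/16)$. \qed

\subsection{Proof of Lemma \ref{lemma::ks}}

Let $\sigma_1,\ldots,\sigma_N$ be independent fair signs. We first recall
L\'evy's inequality and its proof. If $v_1,\ldots,v_N$ are fixed vectors in a
normed space and $S_l=\sum_{i\leq l}\sigma_iv_i$, then
\begin{equation}\label{eq::levy}
\E\max_{l\leq N}\norm{S_l}\leq2\,\E\norm{S_N}.
\end{equation}
Indeed, fix $a>0$ and condition on values of $\sigma_1,\ldots,\sigma_l$ for
which $l$ is the first index with $\norm{S_l}>a$. The two vectors
$S_l\pm(S_N-S_l)$ have the same conditional law, and one of them has norm
greater than $a$ because their average does. Hence
$\PP(\max_l\norm{S_l}>a)\leq2\,\PP(\norm{S_N}>a)$. Integrating over $a$ gives
\eqref{eq::levy}.

Now fix points $u_1,\ldots,u_N\in\X$. For $0\leq j\leq r$, let $f_{ij}(t)$ be
the indicator that $u_i\leq t$ in each of the first $j$ coordinates, so that
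$f_{i0}=1$. Put $W_j=\norm{\sum_i\sigma_if_{ij}}_\infty$. Given $j\geq1$,
relabel the points in increasing order of their $j$th coordinates. For each $t$,
the set $\{i:u_{ij}\leq t_j\}$ is then an initial segment, so
$$
W_j\leq\max_{l\leq N}\Bigl\lVert\sum_{i\leq l}\sigma_if_{i,j-1}\Bigr\rVert_\infty .
$$
By \eqref{eq::levy}, $\E W_j\leq2\,\E W_{j-1}$. Therefore
$\E W_r\leq2^r\,\E|\sum_i\sigma_i|\leq2^r\sqrt N$, whatever the points are.

Finally, let $U'$ be a copy of $U$, with $U$, $U'$ and the signs independent.
Jensen's inequality, followed by exchanging $U_i$ and $U_i'$ whenever
$\sigma_i=-1$, gives
$$
N\,\E\rho(F,\hat F_U)\leq
\E\sup_t\Bigl|\sum_i\sigma_i\bigl(I(U_i\leq t)-I(U_i'\leq t)\bigr)\Bigr|
\leq2\cdot2^r\sqrt N .
$$
The last step applies the bound on $\E W_r$ once given $U$ and once given $U'$.
\qed

\subsection{Proof of Theorem \ref{thm::ks}}

For neighbors $x,x'$ we have
$|\xi(x,z)-\xi(x',z)|\leq\rho(\hat F_x,\hat F_{x'})\leq1/n$. Hence
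$1/\lambda\leq2/(\alpha n)$.

(1) Apply \eqref{eq::mean} with $Y\sim P^k$ and $\log K=Bk$, and bound
$\E L(Y)$ and $\E D(X)$ by Lemma \ref{lemma::ks}. For the stated $k$, each of
the three terms is $O(\epsilon_n)$. Markov's inequality gives the bound in
probability.

(2) Since $F$ is continuous, we can cut $[0,1]$ into $k$ consecutive intervals
of probability $1/k$. Let $Y$ have law $P^k$ conditioned on placing one point in
each interval. This event has probability $k!/k^k\geq e^{-k}$, so we may take
$K=(eM)^k$. For $t$ in the $j$th interval, both $F(t)$ and $\hat F_Y(t)$ lie in
$[(j-1)/k,\,j/k]$. Thus $L(Y)\leq1/k$, and the claim follows from
\eqref{eq::mean} and Lemma \ref{lemma::ks}. \qed

\subsection{Proof of Theorem \ref{thm::density}}

If $U\sim P^N$, each estimated coefficient of $\hat p_U$ is unbiased and has
variance at most $c_0^2/N$. By Parseval's identity,
$$
\E\norm{p-\hat p_U}_2^2\leq\frac{c_0^2m_N}{N}+\frac{C^2}{(m_N+1)^{2\gamma}}
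\leq\kappa^2N^{-2s},
$$
and so $\E\norm{p-\hat p_U}_2\leq\kappa N^{-s}$. The functions
$L(z)=\norm{p-\hat p_z}_2$ and $D(x)=\norm{p-\hat p_x}_2$ satisfy
\eqref{eq::triangle}. Hence \eqref{eq::mean}, with $Y\sim P^k$, gives
\eqref{eq::density}.

Let $k\asymp\sqrt n$. By Markov's inequality it suffices to show that the right
side of \eqref{eq::density} is $O(n^{-s/2})$. This is clear for the first two
terms. For the third, note that $m_n/n\leq n^{-2s}$. Replacing one entry of $x$
moves each of the $m_n$ estimated coefficients by at most $2c_0/n$, so
$\Delta\leq2c_0\sqrt{m_n}/n\leq2c_0n^{-1/2-s}$. In case (a), therefore,
$k/\lambda=O(n^{-s})$. In case (b), $k/\lambda=O(n^{1/2-2s})$, which is
$O(n^{-s/2})$ because $\gamma\geq1$ means $s\geq1/3$. \qed

\end{document}
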